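\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\up}{\overline{a}}
\newcommand{\lo}{\underline{a}}
\newcommand{\sub}{\hookrightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Matrices with partially prescribed spectra]
{Eigenvalues of Hermitian matrices with \\ zero sum and partially
prescribed spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the facets of the cone of possible eigenvalues of
Hermitian matrices with sum zero, when an arbitrary selection of the
eigenvalues is prescribed with arbitrary multiplicities.  As an
application, Buch's theorem on positive sums of bounded rank is
extended to sums of any given inertia.
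\end{abstract}

\maketitle

\section{Introduction}

The spectra of $m$ Hermitian $n\times n$ matrices with sum zero form a
polyhedral cone, the Horn cone.  Its inequalities and facets are known
through the work of A.~Klyachko \cite{Kl}, P.~Belkale \cite{Be}, and
A.~Knutson, T.~Tao, and C.~Woodward \cite{KT,KTW}; see \cite{F1} for a
survey.  S.~Friedland \cite{Fr} and W.~Fulton \cite{F2} treated
matrices with positive semidefinite sum.  A.~Buch \cite{Bu} then found
the minimal list of inequalities when this sum is also required to have
rank at most $r$, and C.~Chindris \cite{Ch} studied Buch's cone by means
of quivers.

If the negative of the sum is added to the list of matrices, then
Buch's condition for $r<n$ prescribes the $n-r$ largest eigenvalues of
one matrix and leaves its other eigenvalues free.  Answering a question
from \cite{F1}, H.~Bercovici, W.~S.~Li, and D.~Timotin \cite{BLT} gave
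necessary and sufficient inequalities when any selection of eigenvalues
is prescribed.  This generalizes the first half of Buch's theorem.  It
does not generalize the second half, since the resulting list is in
general redundant, even when only Littlewood-Richardson coefficients
equal to one are used.

In this paper we decide which inequalities are needed, for every
selection of eigenvalues and multiplicities.  We also decide when the
multiplicities can be attained exactly.

A \emph{pattern} $\pi$ of size $n$ consists of a subdivision of
$[n]=\{1,\dots,n\}$ into consecutive intervals
\[ G_0(s),\ B_1(s),\ G_1(s),\ \dots,\ B_{k(s)}(s),\ G_{k(s)}(s) \]
for each $1\le s\le m$.  The \emph{blocks} $B_j(s)$ are non-empty, while
the \emph{gaps} $G_j(s)$ may be empty.  A pair $(i,s)$ with $i$ in a gap
$G_j(s)$ is a \emph{free position}.  Let $\R^\pi$ be the space of
vectors $a=(a_j(s))$ with one coordinate for each block.  A
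\emph{realization} of $a$ is a sequence of Hermitian $n\times n$
matrices with $A(1)+\dots+A(m)=0$, such that the $i$th largest
eigenvalue of $A(s)$ is $a_j(s)$ whenever $i\in B_j(s)$.  It is
\emph{exact} if, for each $s$, the eigenvalues of $A(s)$ in free
positions differ from all the numbers $a_j(s)$.  We write
$C(\pi)\subset\R^\pi$ for the set of vectors that have a realization,
and $\kappa(\pi)$ for the codimension of its linear span.  A pattern of
size zero has $\kappa=0$.  Every $a\in C(\pi)$ satisfies
\begin{equation} \tag{$\dagger$}
  a_j(s)\ge a_{j+1}(s) \qquad (1\le j<k(s)).
\end{equation}

For a subset $\{i_1<\dots<i_t\}$ of $[n]$, let
$\sigma_{\{i_1,\dots,i_t\}}\in H^*\Gr(t,\C^n)$ be the Schubert class of
the partition $(i_t-t,\dots,i_1-1)$.  Let $S^n_t$ be the set of
sequences $I=(I(1),\dots,I(m))$ of $t$-element subsets of $[n]$ with
$\prod_s\sigma_{I(s)}\ne0$, and let $R^n_t$ consist of those for which
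this product is the class of a point.  The unions over $1\le t\le n$ are
denoted by $S^n$ and $R^n$.  The reflection $i\mapsto n+1-i$ turns $I$
into a sequence $I^\vee$ and $\pi$ into a pattern $\pi^\vee$.

We call $I$ \emph{adapted} to $\pi$ if each $I(s)$ is disjoint from
$G_0(s)$ and meets every interval $B_j(s)\cup G_j(s)$ in an initial
segment, possibly empty.  Each $I\in R^n$ adapted to $\pi$ gives an
inequality
\begin{equation} \tag{$\triangleright_I$}
  \ell_I(a):=\sum_{s,j}\,\bigl|I(s)\cap(B_j(s)\cup G_j(s))\bigr|\;a_j(s)
  \ \ge\ 0 ,
\end{equation}
and each $I\in R^n$ adapted to $\pi^\vee$ gives an inequality
\begin{equation} \tag{$\triangleleft_I$}
  \sum_{s,j}\,\bigl|I^\vee(s)\cap(G_{j-1}(s)\cup B_j(s))\bigr|\;a_j(s)
  \ \le\ 0 .
\end{equation}
Negating the matrices replaces $\pi$ by $\pi^\vee$ and interchanges the
two families.

An adapted sequence $I\in R^n_t$ determines two further patterns.  The
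pattern $\pi_I$ has size $t$ and lives on the ordered sets $I(s)$.  Its
blocks are the non-empty sets $I(s)\cap(B_j(s)\cup G_j(s))$, so it has no
free positions.  The pattern $\pi/I$ has size $n-t$ and lives on the
sets $[n]\smallsetminus I(s)$.  Its blocks are the non-empty sets
$B_j(s)\smallsetminus I(s)$.  The blocks of both patterns are labeled by
blocks of $\pi$, so linear forms on $\R^{\pi_I}$ and $\R^{\pi/I}$ can be
regarded as forms on $\R^\pi$.  We also let $\pi_{j,s}$ be the pattern
obtained from $\pi$ by making $B_j(s)\cup G_j(s)\cup B_{j+1}(s)$ a single
block.

Finally, let $c=(c_j(s))$ be integers with $0\le c_j(s)\le|B_j(s)|$ such
that $t=\sum_jc_j(s)$ does not depend on $s$.  Let $I_c(s)$ consist of
the first $c_j(s)$ elements of each block $B_j(s)$, and $K_c(s)$ of the
last $c_j(s)$ elements.  If $I_c$ and $K_c^\vee$ both belong to $S^n_t$,
then $c\cdot a=\sum c_j(s)a_j(s)$ is called a \emph{splitting form} of
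$\pi$.  We can now state the main result.

\begin{thm}\label{T:main}
Let $\pi$ be any pattern.

{\rm(a)} The set $C(\pi)$ is the cone defined by the inequalities
$(\dagger)$, $(\triangleright_I)$, and $(\triangleleft_I)$.  A point of
$C(\pi)$ has an exact realization if and only if $(\dagger)$ is strict
whenever $G_j(s)\ne\emptyset$, $(\triangleright_I)$ is strict whenever
$I$ contains a free position, and $(\triangleleft_I)$ is strict whenever
$I^\vee$ contains a free position.

{\rm(b)} The span of $C(\pi)$ is cut out by the splitting forms of
$\pi$.  In particular, $\kappa(\pi)$ is the rank of this set of forms.

{\rm(c)} The span of the face on which $(\triangleright_I)$ is an
equality is cut out by the splitting forms of $\pi_I$ and $\pi/I$, and
its codimension in $\R^\pi$ is
\[ \kappa(\pi_I)+\kappa(\pi/I). \]
The same holds for $(\triangleleft_I)$ with $\pi^\vee$ in place of
$\pi$.  The face $a_j(s)=a_{j+1}(s)$ is a copy of $C(\pi_{j,s})$ and has
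codimension $1+\kappa(\pi_{j,s})$.

{\rm(d)} If $\kappa(\pi)=0$, then the following inequalities correspond
bijectively to the facets of $C(\pi)$, and so form its unique minimal
list:
\begin{itemize}
\item $(\triangleright_I)$ with $\kappa(\pi_I)=1$ and $\kappa(\pi/I)=0$;
\item $(\triangleleft_I)$ with $\kappa((\pi^\vee)_I)=1$ and
  $\kappa(\pi^\vee/I)=0$;
\item $a_j(s)\ge a_{j+1}(s)$ with $\kappa(\pi_{j,s})=0$.
\end{itemize}
\end{thm}

When $\kappa(\pi)>0$, the facets are the faces in (c) of codimension
$\kappa(\pi)+1$.  Two inequalities may then define the same facet, and
(c) shows when they do.  For patterns without free positions, (b) and (c)
follow from known results on quivers, in particular those of H.~Derksen
and J.~Weyman \cite{DW2} and N.~Ressayre \cite{Re}.  The first sentence
of (a) is the criterion of \cite{BLT}, restricted to adapted sequences.
Our contribution is the exactness criterion and parts (b)--(d) in the
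presence of free positions.

The proof gives a second way to compute $\kappa(\pi)$.  Make every free
position a block of size one.  For each $s$, choose a general descending
flag in $\C^n$ whose successive quotients have the sizes of the blocks
as their dimensions.  Decompose this configuration of $m$ flags into
indecomposable direct summands, and record for each summand the
dimensions of its successive quotients.  Then $\kappa(\pi)$ is the rank
of those recorded vectors that vanish at all free positions.  They can be
found with the algorithm of \cite{DW1}.  One consequence is the
following.

\begin{itemize}
\item[$(*)$] Suppose that for two values of $s$ all blocks are
singletons, and that either $n=1$ or $[n]$ is not a block for some third
value of $s$.  Then $\kappa(\pi)=0$ if $\pi$ has a free position, and
$\kappa(\pi)=1$ otherwise.
\end{itemize}

Indeed, a decomposition compatible with two opposite complete flags is a
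decomposition into coordinate subspaces.  A general subspace of dimension
strictly between $0$ and $n$ is compatible with no non-trivial
decomposition of this kind.  The configuration is therefore
indecomposable.

The next corollary covers the question from \cite{F1}, in which all
blocks are singletons.  It also covers three or more summands with given
spectra and an arbitrary pattern with a free position for their sum.

\begin{cor}\label{C:simple}
Suppose that $\pi$ has a free position, that no block equals $[n]$, and
that for at least three values of $s$ all blocks are singletons.  Then
$\kappa(\pi)=0$, and the following hold.

{\rm(i)} For $I\in R^n_t$ adapted to $\pi$, the inequality
$(\triangleright_I)$ defines a facet if and only if $\kappa(\pi_I)=1$ and
either $t=n$ or some free position lies outside $I$.  The inequalities
$(\triangleleft_I)$ obey the same rule for $\pi^\vee$.

{\rm(ii)} If $k(1)=k(2)=n$, then $\kappa(\pi_I)=1$ if and only if $t=1$
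or $I(s)$ meets at least two blocks for some $s\ge3$.  This is automatic
if also $k(3)=n$.

{\rm(iii)} The inequality $a_j(s)\ge a_{j+1}(s)$ defines a facet if and
only if some free position lies outside $G_j(s)\times\{s\}$, with one
exception.  If $m=3$ and the two blocks are $\{1\}$ and $\{n\}$, then it
defines a facet if and only if the other two matrices have no respective
prescribed positions $i,i'$ with $i+i'=n+1$.
\end{cor}
\begin{proof}
Apply $(*)$ to $\pi$, $\pi/I$, $\pi_I$, and $\pi_{j,s}$, and use
Theorem~\ref{T:main}(d).  The only cases in the statement not decided by
$(*)$ are those where all matrices but two are scalar.  Then the $i$th
eigenvalue of one of the two, plus the $i$th smallest eigenvalue of the
other, plus the scalars, is zero.  These are the only equations on the
complete spectra.  Hence $\kappa(\pi_I)=t$ in the remaining case of (ii),
and $\kappa(\pi_{j,s})$ is the number of pairs $(i,i')$ in the exceptional
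case of (iii).
\end{proof}

For example, let $m,n\ge3$ and prescribe only the largest eigenvalue
$x_s$ and the smallest eigenvalue $y_s$ of each $A(s)$.  For $t<n$, an
adapted $I\in R^n_t$ has $I(s)=[t-1]\cup\{n\}$ for exactly $t$ values of
$s$, and $I(s)=[t]$ for the others.  The configuration of $\pi_I$
consists of $t$ general lines in $\C^t$, so $\kappa(\pi_I)=t$.  For $t=n$
it consists of $m$ general lines in $\C^n$, so $\kappa(\pi_I)=1$ exactly
when $m>n$.  The minimal list is thus
\begin{align*}
 & y_r+\textstyle\sum_{s\ne r}x_s\ \ge\ 0\ \ge\ x_r+\sum_{s\ne r}y_s
   && \text{for } 1\le r\le m,\\
 & x_r\ge y_r && \text{for } 1\le r\le m, \text{ if } m\ge4,\\
 & \textstyle\sum_s((n-1)x_s+y_s)\ \ge\ 0\ \ge\ \sum_s(x_s+(n-1)y_s)
   && \text{if } m>n.
\end{align*}

Buch's theorem is the case $q=0$ of the first and last assertions of our
second corollary.  With $q=0$, the middle assertion characterizes
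positive semidefinite sums of rank exactly $p$.

\begin{cor}\label{C:inertia}
Let $\alpha(1),\dots,\alpha(m)$ be weakly decreasing $n$-tuples, and let
$p,q\ge0$ with $p+q\le n$.  There are Hermitian matrices with these
spectra whose sum has at most $p$ positive and at most $q$ negative
eigenvalues, if and only if
\[ \sum_{s=1}^m\sum_{i\in I(s)}\alpha_i(s)\ge0\quad(I\in R^{n-q}),\qquad
   \sum_{s=1}^m\sum_{i\in I(s)}\alpha_{n+1-i}(s)\le0\quad(I\in R^{n-p}). \]
The sum can have exactly $p$ positive and $q$ negative eigenvalues if and
only if, in addition, all of these inequalities with $|I(1)|>n-p-q$ are
strict.  For $m\ge3$ and $p+q\ge1$, the displayed inequalities and the
inequalities $\alpha_i(s)\ge\alpha_{i+1}(s)$ form a minimal list.
\end{cor}
\begin{proof}
Add the matrix $A(0)=-\sum_sA(s)$, with gaps $[q]$ and
$\{n-p+1,\dots,n\}$ and with the value $0$ on the block between them.
This block is empty when $p+q=n$, a case which is allowed in the proof of
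Theorem~\ref{T:main}(a) below.  An adapted sequence has
$I(0)=\{q+1,\dots,q+t\}$, and $\sigma_{I(0)}$ is the class of
$\Gr(t,\C^{n-q})$ in $\Gr(t,\C^n)$.  So the product of the $m+1$ classes
is a point if and only if $(I(1),\dots,I(m))\in R^{n-q}_t$.  The set
$I(0)$ contains a free position exactly when $t>n-p-q$.  Together with
the reflected statements, this proves the first two assertions.

Let $m\ge3$ and $1\le p+q<n$.  A scalar can be moved from $A(0)$ to
$A(1)$, so $C(\pi)$ is the product of our cone with a line.  Since $I(0)$
contains all free positions only if $t=n$, minimality follows from
Corollary~\ref{C:simple}.  If $p+q=n$ and $p,q\ge1$, then our cone
contains the full-dimensional cones for $(p-1,q)$ and $(p,q-1)$.  Each
inequality defines a facet of one of these, and hence of our cone.  The
cases $p=n$ and $q=n$ are Fulton's theorem \cite{F2}, that is, the case
$r=n$ of \cite[Thm.~1]{Bu}.
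\end{proof}

For two summands the possible inertias were found by C.-K.~Li and
Y.-T.~Poon \cite{LP}; see also \cite{WZ}.  The assertions about bounded
inertia can also be obtained by combining \cite{BLT} with \cite{Bu}.

We prove part (a) of Theorem~\ref{T:main} from the interpolation result
of \cite{BLT} and a Harder-Narasimhan argument in the style of
\cite{Be}.  For the other parts we lift each face of $C(\pi)$ to a face
of the Horn cone.  The lifted face usually lies in many walls of the Weyl
chamber, where the independence theorem of \cite{KTW} does not apply.  We
find its equations using a star quiver which depends on the face, and
then eliminate the free eigenvalues.  All results hold equally for real
symmetric and quaternionic Hermitian matrices, since these have the same
Horn cone \cite[Thm.~20]{F1}.

\section{The inequalities describe the cone}

Here we prove Theorem~\ref{T:main}(a).  If $u=(u(1),\dots,u(m))$ is a
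sequence of weakly decreasing $n$-tuples, we set
$\langle u,I\rangle=\sum_s\sum_{i\in I(s)}u_i(s)$.  By Klyachko's theorem
\cite{Kl,F1}, $u$ is the sequence of spectra of Hermitian matrices with
sum zero if and only if its entries add up to zero and
$\langle u,I\rangle\ge0$ for all $I\in S^n$.  We also use the following
result, which is \cite[Prop.~3.2]{BLT} written for matrices with sum
zero.  A special case appeared in \cite[Lemma~4]{Bu}.

\begin{lemma}[Bercovici, Li, Timotin]\label{L:blt}
Let $w\le u$ (entry by entry) be two sequences of weakly decreasing
$n$-tuples such that $\langle u,I\rangle\ge0\ge\langle w,I^\vee\rangle$
for all $I\in S^n$.  Then there are Hermitian matrices with sum zero
whose spectra $\lambda$ satisfy $w\le\lambda\le u$.
\end{lemma}

Choose general complete flags
$\C^n=F_1(s)\supset F_2(s)\supset\dots\supset F_{n+1}(s)=0$.  The
\emph{position} $\pos(V)$ of a subspace $V\subset\C^n$ is the sequence of
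sets $\{i\mid V\cap F_i(s)\ne V\cap F_{i+1}(s)\}$.  Notice that
$W\subset V$ implies $\pos(W)\subset\pos(V)$, where inclusion is meant
for each $s$.  The subspaces in position $I$ form an intersection of $m$
Schubert cells whose closures have the classes $\sigma_{I(s)}$.  By
Kleiman's theorem \cite{Kle}, this intersection is transverse, and it is
dense in the intersection of the closures.  It is therefore non-empty
exactly when $I\in S^n$, and a single point exactly when $I\in R^n$.

\begin{lemma}\label{L:hn}
Let $u$ be a sequence of weakly decreasing $n$-tuples, and assume that
$\mu=\min_{J\in S^n}\langle u,J\rangle\le0$.  There is a sequence
$I\in R^n$ with $\langle u,I\rangle=\mu$ and the following properties.

{\rm(i)} If $J\in S^n$ and $\langle u,J\rangle=\mu$, then $J\subset I$,
and every subspace in position $J$ is contained in the subspace in
position $I$.

{\rm(ii)} If $i\in I(s)$, $i>1$, and $u_{i-1}(s)=u_i(s)$, then
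$i-1\in I(s)$.
\end{lemma}
\begin{proof}
The function
\[ f(V)=\langle u,\pos(V)\rangle=\sum_s\Bigl(u_1(s)\dim V-
   \sum_{i=2}^n\bigl(u_{i-1}(s)-u_i(s)\bigr)\dim(V\cap F_i(s))\Bigr) \]
on all subspaces has minimum $\mu$ and satisfies
$f(V+W)+f(V\cap W)\le f(V)+f(W)$.  A sum of minimizers is thus a
minimizer, and there is a largest one, $V\ne0$.  Its position $I$
satisfies (i).  Any subspace in position $I$ is a minimizer of the same
dimension as $V$, so it equals $V$, and $I\in R^n$.  Suppose (ii) fails.
Replacing $i$ by $i-1$ in $I(s)$ enlarges a Schubert variety, so it gives
a sequence $J\in S^n$.  We have $\langle u,J\rangle=\mu$ and
$J\not\subset I$, contrary to (i).
\end{proof}

Given $a\in\R^\pi$ satisfying $(\dagger)$, define weakly decreasing
$n$-tuples $\lo(s)\le\up(s)$ by
\begin{align*}
 \up_i(s)&=a_j(s)\ \text{ for } i\in B_j(s)\cup G_j(s), &
 \up_i(s)&=N\ \text{ for } i\in G_0(s),\\
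 \lo_i(s)&=a_j(s)\ \text{ for } i\in G_{j-1}(s)\cup B_j(s), &
 \lo_i(s)&=-N\ \text{ for } i\in G_{k(s)}(s),
\end{align*}
where $N\gg0$.  Matrices with sum zero and spectra $\lambda$ realize $a$
if and only if $\lo\le\lambda\le\up$ for large $N$.  If this is taken as
the definition of a realization, then the rest of this section remains
valid when empty blocks are allowed.

If $\lambda$ comes from a realization of $a$ and $I\in R^n$ is adapted to
$\pi$, then
\begin{equation}\label{E:chain}
  0\le\langle\lambda,I\rangle\le\langle\up,I\rangle=\ell_I(a).
\end{equation}
This proves $(\triangleright_I)$.  It also shows that $\ell_I(a)=0$
forces $\lambda_i(s)=\up_i(s)$ for all $i\in I(s)$, which rules out
exactness if $I$ contains a free position.  Negating the matrices gives
the corresponding facts for $(\triangleleft_I)$.  An exact realization
clearly has $a_j(s)>a_{j+1}(s)$ when $G_j(s)\neq\emptyset$.  All the
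conditions in (a) are therefore necessary.

Conversely, assume that $a$ satisfies the inequalities.  Take $N$ so
large that $\langle\up,J\rangle>0$ whenever some $J(s)$ meets $G_0(s)$.
If the minimum $\mu$ of $\langle\up,J\rangle$ over $S^n$ is at most zero,
then the sequence $I$ of Lemma~\ref{L:hn} is adapted to $\pi$, by (ii)
and the choice of $N$.  So $\mu=\ell_I(a)\ge0$.  In all cases we obtain
$\langle\up,J\rangle\ge0$ for $J\in S^n$.  By symmetry,
$\langle\lo,J^\vee\rangle\le0$ for large $N$, and Lemma~\ref{L:blt}
provides a realization.

Now assume the strictness conditions as well.  If $J\in S^n$ and
$\langle\up,J\rangle=0$, then $J$ is contained in the adapted sequence
$I$ just found.  Since $\ell_I(a)=0$, neither $I$ nor $J$ contains a free
position.  Thus the inequalities $\langle\up,J\rangle\ge0$ survive when
we subtract a small $\epsilon>0$ from $\up$ at every free position.
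Likewise we may add $\epsilon$ to $\lo$ at every free position.  The
strict cases of $(\dagger)$ ensure that the new bounds are weakly
decreasing and that the lower bound does not exceed the upper one.
Lemma~\ref{L:blt} now gives an exact realization.

\section{Minimality of the list}

It remains to prove parts (b), (c), and (d).  We begin with two facts
about a quiver without oriented cycles.  For a dimension vector
$b=(b_v)$, let $X_b$ be the vector space of representations on the spaces
$\C^{b_v}$, with its action of $\GL(b)=\prod_v\GL(b_v)$.  The
representations with a subrepresentation of dimension $c$ form a closed
subset of $X_b$, and we write $c\sub b$ if this subset is all of $X_b$.
These $c$ are precisely the dimension vectors of the subrepresentations
of a general representation.

A \emph{weight} is a real linear form $\theta(c)=\sum_v\theta_vc_v$.  Set
\[ \Sigma(b)=\{\theta\mid\theta(b)=0\text{ and }\theta(c)\ge0
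   \text{ for all }c\sub b\}, \]
and let $L(b)$ be the span of this rational polyhedral cone.  An integral
weight defines a character $\chi_\theta(g)=\prod_v\det(g_v)^{\theta_v}$.
A \emph{semi-invariant} of weight $\theta$ is a non-zero rational
function $f$ on $X_b$ with $f(gM)=\chi_\theta(g)f(M)$.  By King's theorem
\cite[Prop.~3.1]{Ki}, an integral weight lies in $\Sigma(b)$ if and only
if a positive multiple of it is the weight of a polynomial
semi-invariant.  Since $\GL(b)$ is connected, the irreducible factors of
the numerator and denominator of a semi-invariant in lowest terms are
semi-invariants.  It follows that an integral weight lies in $L(b)$ if
and only if a non-zero multiple of it is the weight of a semi-invariant.

The dimension vectors of the indecomposable summands of $M\in X_b$ are
constant for $M$ in a dense open set; this is Kac's canonical
decomposition \cite{Ka}.  Let $E(b)$ be their real span, and notice that
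$b\in E(b)$.  The first fact is a standard consequence of Rosenlicht's
theorem.

\begin{lemma}\label{L:span}
The space $L(b)$ is the annihilator of $E(b)$.
\end{lemma}
\begin{proof}
If $c$ is the dimension of a summand of a general representation, then
$c\sub b$ and $b-c\sub b$, so all weights in $\Sigma(b)$ vanish on $c$.

Conversely, let $\theta$ be an integral weight vanishing on $E(b)$, and
let $g$ be an automorphism of a general $M\in X_b$.  The generalized
eigenspaces $M_\nu$ of $g$ are direct summands of $M$, so their dimension
vectors lie in $E(b)$ by the Krull-Schmidt theorem.  Hence
$\chi_\theta(g)=\prod_\nu\nu^{\theta(\dim M_\nu)}=1$.  Let $\GL(b)$ act
on $X_b\times\C^*$ by $g(M,z)=(gM,\chi_\theta(g)^{-1}z)$.  For general
$M$, the points $(M,z)$ lie in pairwise distinct orbits.  Rational
invariants separate the orbits in a dense open set \cite{Ro}, so some
rational invariant depends on $z$.  In its Laurent expansion
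$\sum_kh_k(M)z^k$ there is a non-zero coefficient $h_k$ with $k\ne0$, and
this is a semi-invariant of weight $k\theta$.
\end{proof}

The second fact is a form of Ressayre's theorem on well covering pairs
\cite[Thm.~1]{Re}; compare also \cite{DW2}.  We include a proof, based on
his method, of the statement we need.

\begin{lemma}\label{L:face}
Let $b=d+e$, and assume that a general representation of dimension $b$
has exactly one subrepresentation of dimension $d$.  Then
$E(d)\cap E(e)=0$, and the face
$\{\theta\in\Sigma(b)\mid\theta(d)=0\}$ spans $L(d)\cap L(e)$.
\end{lemma}
\begin{proof}
We may delete the vertices where $b$ vanishes.  Write
$\C^{b_v}=\C^{d_v}\oplus\C^{e_v}$.  Let $P\subset H=\GL(b)$ and
$Z\subset X_b$ consist of the elements preserving the first summands.  We
denote the diagonal blocks of $p\in P$ and $M\in Z$ by $p',p''$ and
$M',M''$.  The smooth irreducible variety $Y=H\times_PZ$ parametrizes
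representations with a subrepresentation of dimension $d$.  The map
$\eta:Y\to X_b$, $[g,M]\mapsto gM$, is proper, and it is birational by
assumption.

The differential of $\eta$ at $[1,M]$ is invertible if and only if the
induced map $\operatorname{Lie}(H)/\operatorname{Lie}(P)\to X_b/Z$ is
invertible.  This map sends a family $(\xi_v:\C^{d_v}\to\C^{e_v})$ to the
family $(\xi_wM'_\gamma-M''_\gamma\xi_v)$ indexed by the arrows
$\gamma:v\to w$.  Its determinant $\Delta$ is therefore a non-zero
polynomial in $(M',M'')$ alone.  Let $Z^\circ\subset Z$ be the set where
$\Delta\ne0$.  By Zariski's main theorem, $\eta$ maps
$H\times_PZ^\circ$ isomorphically onto an open set $X^\circ\subset X_b$.
The complement of $X^\circ$ has codimension at least two, because a
proper birational map to a normal variety is an isomorphism over an open
set with such a complement.  In particular, line bundles on $X^\circ$ are
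trivial and invertible functions on $X^\circ$ are constant.

Let $\psi$ be any integral weight.  The character
$p\mapsto\chi_\psi(p')$ of $P$ defines an $H$-equivariant line bundle on
$X^\circ$.  It has a nowhere vanishing section, which is unique up to a
scalar and hence is an eigenvector for $H$.  In other words, there are an
integral weight $\theta$ and an invertible function $\phi$ on
$H\times Z^\circ$ such that
\[ \phi(gp^{-1},pM)=\chi_\psi(p')\phi(g,M),\qquad
   \phi(g,M)=\chi_\theta(g)\phi(1,M). \]
The function $f(M)=\phi(1,M)$ satisfies
$f(pM)=\chi_{\psi+\theta}(p')\chi_\theta(p'')f(M)$.  Being invertible on
$Z^\circ$, it is a constant times a product of powers of factors of
$\Delta$, so it depends only on $(M',M'')$.  By fixing either argument at
a general point we see that $\psi+\theta\in L(d)$ and $\theta\in L(e)$.
Thus $L(d)+L(e)$ contains every weight, and $E(d)\cap E(e)=0$ by
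Lemma~\ref{L:span}.

If $c\sub d$ then $c\sub b$, and if $c\sub e$ then $d+c\sub b$.  The face
in the lemma is therefore contained in $\Sigma(d)\cap\Sigma(e)$.
Conversely, let $\theta\in L(d)\cap L(e)$ be integral.  After passing to
a multiple, we can find semi-invariants $f'$ on $X_d$ and $f''$ on $X_e$
of weight $\theta$.  The formula
$[g,M]\mapsto\chi_\theta(g)f'(M')f''(M'')$ defines a rational function on
$Y$, and hence a semi-invariant $h$ of weight $\theta$ on $X_b$.  Write
$h$ as a constant times $\prod_ih_i^{k_i}$, where the $h_i$ are pairwise
non-proportional irreducible polynomials and $k_i\ne0$.  Each $h_i$ has a
weight $\theta_i\in\Sigma(b)$, and $\theta=\sum k_i\theta_i$.

Let $M=M'\oplus M''$ be a general block diagonal representation.  Since
$M\in Z^\circ$, the map $\eta$ is a local isomorphism at $[1,M]$, so $h$
is a unit in the local ring of $X_b$ at $M$.  Unique factorization gives
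$h_i(M)\ne0$ for all $i$.  But $M$ is fixed by the element of $H$ which
acts by a scalar $z$ on all $\C^{d_v}$ and trivially on all $\C^{e_v}$.
So $h_i(M)=z^{\theta_i(d)}h_i(M)$ for every $z\in\C^*$.  It follows that
$\theta_i(d)=0$, which puts $\theta$ in the span of the face.
\end{proof}

We apply these lemmas to star quivers.  Given positive integers
$r(1),\dots,r(m)$, take vertices $(j,s)$ for $1\le j\le r(s)$, identify
all the vertices $(1,s)$ to one central vertex, and draw arrows
$(j+1,s)\to(j,s)$.  A \emph{multiplicity vector} is a family $c=(c_j(s))$
of non-negative integers such that $\sum_jc_j(s)$ is independent of $s$.
We identify it with the dimension vector whose value at $(j,s)$ is
$c_j(s)+\dots+c_{r(s)}(s)$.  Any real vector $x=(x_j(s))$ defines a
weight by $\theta_x(c)=c\cdot x$, and the map $x\mapsto\theta_x$ is
surjective.  In this way $E(b)$ becomes a space of linear forms in $x$.

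A multiplicity vector $b$ with $\sum_jb_j(s)=n$ determines a pattern
$\rho(b)$ of size $n$ without free positions, whose block sizes are the
non-zero numbers $b_j(s)$.  A general representation of dimension $b$ has
injective maps.  It is thus given by general flags in $\C^n$, with the
space $W_j(s)=F_{1+b_1(s)+\dots+b_{j-1}(s)}(s)$ at the vertex $(j,s)$.

\begin{lemma}\label{L:star}
Let $b$ be a multiplicity vector.

{\rm(i)} Let $c$ be a multiplicity vector with $c_j(s)\le b_j(s)$ and
$\sum_jc_j(s)=t$.  Then $c\sub b$ if and only if $I_c\in S^n_t$.  If
$I_c\in R^n_t$, then a general representation of dimension $b$ has
exactly one subrepresentation of dimension $c$.

{\rm(ii)} If all $b_j(s)>0$, then
$C(\rho(b))=\{x\mid\theta_x\in\Sigma(b)\}$.

{\rm(iii)} Mark some coordinates $(j,s)$ with $b_j(s)=1$, and let $\tau$
be the pattern obtained from $\rho(b)$ by making the marked blocks free
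positions.  The forms in $E(b)$ which involve no marked coordinate are
exactly the linear combinations of splitting forms of $\tau$.
\end{lemma}
\begin{proof}
(i) A subspace $V$ of dimension $t$ is the central space of a
subrepresentation of dimension $c$ if and only if
$\dim(V\cap W_j(s))\ge c_j(s)+\dots+c_{r(s)}(s)$ for all $j$ and $s$.
These conditions define the intersection of the Schubert varieties for
$I_c$.  If $I_c\in R^n_t$, then there is one such $V$, and its position
is $I_c$.  The conditions are then equalities, so the subrepresentation
must consist of the spaces $V\cap W_j(s)$.

(ii) For $j\ge2$, replacing $W_j(s)$ by a hyperplane in it containing
$W_{j+1}(s)$ gives a subrepresentation on which $\theta_x$ has the value
$\theta_x(b)+x_{j-1}(s)-x_j(s)$.  So both sides of (ii) imply
$(\dagger)$, and we may assume that $x$ satisfies $(\dagger)$.  Then
$\theta_x$ has the coefficient $x_j(s)-x_{j-1}(s)\le0$ at each
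non-central vertex $(j,s)$.  Among subrepresentations with central space
$V$, it is therefore smallest on the one formed by the spaces
$V\cap W_j(s)$.  Its value there is $\langle\lambda,\pos(V)\rangle$, where
$\lambda(s)$ lists each $x_j(s)$ with multiplicity $b_j(s)$.  Now (ii) is
Klyachko's theorem.

(iii) The sequence $I_{b-c}$ is the complement of $K_c$.  By the duality
between $\Gr(t,\C^n)$ and $\Gr(n-t,\C^n)$, it lies in $S^n_{n-t}$ if and
only if $K_c^\vee\in S^n_t$.  So by (i), $c$ is a splitting form of
$\rho(b)$ if and only if $c\sub b$ and $b-c\sub b$.  Such forms vanish on
$\Sigma(b)$, and hence lie in $E(b)$ by Lemma~\ref{L:span}.  The
splitting forms of $\tau$ are those among them which involve no marked
coordinate.  This proves one inclusion.

For the other, let $b=c^1+\dots+c^h$ be the canonical decomposition,
listed with repetitions.  Each $c^i$ is a multiplicity vector and a
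splitting form of $\rho(b)$.  Since $b$ equals $1$ at a marked
coordinate, exactly one of the $c^i$ involves that coordinate.  A linear
combination $\sum z_ic^i$ without marked coordinates must therefore have
$z_i=0$ whenever $c^i$ involves a marked coordinate.  The remaining $c^i$
are splitting forms of $\tau$.
\end{proof}

We can now prove Theorem~\ref{T:main}(b).  Turn each free position of
$\pi$ into a marked block of size one, and write the resulting pattern as
$\rho(b)$ with all $b_j(s)>0$.  Then $C(\pi)$ is the image of
$C(\rho(b))$ under the projection which forgets the marked coordinates.
By Lemmas \ref{L:span} and \ref{L:star}(ii), the linear forms vanishing
on $C(\rho(b))$ are the elements of $E(b)$.  Those vanishing on $C(\pi)$
are the elements of $E(b)$ without marked coordinates, and
Lemma~\ref{L:star}(iii) gives (b).  The proof of that lemma also gives
the description of $\kappa(\pi)$ by indecomposable summands stated in the
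introduction.

To prove (c), let $I\in R^n$ be adapted to $\pi$, and let $\Phi$ be the
face $\ell_I=0$ of $C(\pi)$.  Enlarge each block $B_j(s)$ to the interval
$B_j(s)\cup(I(s)\cap G_j(s))$, and turn each free position outside $I$
into a marked block of size one.  Write this pattern as $\rho(b)$ with
all $b_j(s)>0$.  Since $I$ is adapted, we have $I=I_d$ for a multiplicity
vector $d$ which vanishes at the marked coordinates, and $d$ equals
$\ell_I$ as a linear form.  Set $e=b-d$.  Then $\rho(d)=\pi_I$, while
$\pi/I$ is obtained from $\rho(e)$ by making the marked blocks free.

We claim that $\Phi$ is the image of
\[ \widetilde\Phi=\{x\in C(\rho(b))\mid d\cdot x=0\} \]
under the projection which forgets the marked coordinates.  The image is
clearly contained in $\Phi$.  On the other hand, \eqref{E:chain} shows
that the spectra of any realization of a point of $\Phi$ are constant on
the enlarged blocks, so they define a point of $\widetilde\Phi$.

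By Lemma~\ref{L:star}(i), Lemma~\ref{L:face} applies to $b=d+e$.  Together
with Lemmas \ref{L:span} and \ref{L:star}(ii), it shows that the space of
linear forms vanishing on $\widetilde\Phi$ is the direct sum
$E(d)\oplus E(e)$.  No form in $E(d)$ involves a marked coordinate.  The
space of forms vanishing on $\Phi$ is therefore $E(d)\oplus E'$, where
$E'$ consists of the forms in $E(e)$ without marked coordinates.  By
Lemma~\ref{L:star}(iii), $E(d)$ is spanned by the splitting forms of
$\pi_I$, and $E'$ by those of $\pi/I$.  By (b), their dimensions are
$\kappa(\pi_I)$ and $\kappa(\pi/I)$.  This proves (c) for
$(\triangleright_I)$, and the statement for $(\triangleleft_I)$ follows
by negating the matrices.  The last statement of (c) holds because
$a_j(s)=a_{j+1}(s)$ forces all eigenvalues in the gap $G_j(s)$ to take
this common value.

Finally, assume that $\kappa(\pi)=0$.  The trace condition gives
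$\kappa(\pi_I)\ge1$, so by (a) and (c) the inequalities listed in (d) are
exactly those that define facets, and every facet occurs.  We must show
that no facet occurs twice.  When written in the form $\ell\ge0$, the
inequalities $(\triangleright_I)$ have non-negative coefficients, the
inequalities $(\triangleleft_I)$ have non-positive coefficients, and
$(\dagger)$ has coefficients of both signs.  The inequalities $(\dagger)$
are pairwise non-proportional.  By symmetry, it is enough to show that a
facet defined by $(\triangleright_I)$ determines $I$.

Choose $a$ in the relative interior of this facet, and let $J\in R^n$ be
the sequence which Lemma~\ref{L:hn} attaches to $\up$.  As in Section~2,
$J$ is adapted to $\pi$, $\ell_J(a)=0$, and $I\subset J$.  Since $J$
depends only on $a$, it suffices to prove that $I=J$.  The form $\ell_J$
vanishes on the whole facet, so $\ell_J=z\,\ell_I$ with $z\ge1$, and
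$z=1$ implies $I=J$.

Suppose that $z>1$.  Form $\rho(b)$ as in the proof of (c), using $J$
instead of $I$.  Then $I=I_d$ and $J=I_{zd}$ for a multiplicity vector
$d\neq 0$.  By Lemmas \ref{L:star}(i) and \ref{L:hn}(i), each
representation in a dense open $\GL(b)$-stable set $U\subset X_b$ has
unique subrepresentations of dimensions $d$ and $zd$, and the first is
contained in the second.  Fix subspaces of dimension vector $zd$.  The
linear space of representations preserving them meets $U$, and it maps
onto $X_{zd}$ by restriction.  Hence a general representation of
dimension $zd$ has exactly one subrepresentation of dimension $d$.
Lemma~\ref{L:face} now gives $E(d)\cap E((z-1)d)=0$, which is impossible
because both spaces contain $d$.  Thus $I=J$, and Theorem~\ref{T:main} is
proved.

\end{document}
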